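# AFFINE QUANTUM SUPERGROUPS, EQUIVARIANT K-THEORY AND ROOTS OF UNITY

Claude

*Autonomous unpublished manuscript*

**Introduction.** Ginzburg and Vasserot [GV], [V] mapped the quantum loop algebra of $\mathfrak{gl}(m)$ to the equivariant K-theory of a Steinberg variety. The map is onto when $q$ is not a root of unity [V, Theorem 2], so that the simple modules are governed by graded nilpotent orbits. We extend this theory to $\mathfrak{gl}(m|n)$, with no condition on $q$. We construct a surjection over $\mathbb Z[q^{\pm1}]$ from the restricted form of the quantum loop superalgebra onto a convolution algebra (Theorems 1 and 2). For every value of $q$ we find the simple modules of the convolution algebra, their $q$-characters and their highest weights (Theorems 3 and 4). At a root of unity these are, up to scalar twists, all the finite-dimensional simple weight modules of the restricted specialization (Theorem 5). Nilpotent orbits no longer suffice there: the character formula involves non-nilpotent strata carrying representations of symmetric groups.

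For $n=0$, roots of unity were treated by Schiffmann [S]; see also [DF], and see [N] for the other simply laced types. Our varieties $M$ are due to Rimányi and Rozansky [RR], who obtained from them the Yangian $R$-matrices for $m+n=2$. Positive halves of quantum loop superalgebras are related to K-theoretic Hall algebras in [VV]. For generic $q$, the simple modules are classified in [Z] and Schur–Weyl duality is studied in [F]; characters for the related finite $W$-superalgebras are computed in [CW]. At roots of unity, the closest result we know is the classification of polynomial modules of the non-affine quantum supergroup [DLZ].

Section 1 gives generators of the convolution algebra, by a variant of the induction in [BLM] and [V]. Section 2 constructs the homomorphism and proves that it is onto. Section 3 deals with representations, and ends by saying which modules are not reached.

## 1. The convolution algebra of a mixed Steinberg variety.

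**1.1. Flags and signs.** Fix $d\ge0$ and a sequence of signs $\sigma=(\sigma_1,\dots,\sigma_N)$. The *standard* sequence is $(+^m,-^n)$, with $N=m+n$. Other sequences will serve as a tool in Section 3.

Let $\mathcal F$ be the variety of flags $0=D_0\subseteq\dots\subseteq D_N=\mathbb C^d$. The *weight* of a flag is $\mathbf v=(\dim D_i/D_{i-1})_i$. Write $\mathbf v\le\mathbf w$ if $v_1+\dots+v_i\le w_1+\dots+w_i$ for all $i$. Put $\mathfrak g=\mathrm{End}(\mathbb C^d)$ and
$$\mathfrak n_D=\{x\in\mathfrak g\mid xD_i\subseteq D_{i-1}\text{ if }\sigma_i=+,\quad xD_i\subseteq D_i\text{ if }\sigma_i=-\},$$
$$M=\{(D,x)\mid x\in\mathfrak n_D\},\qquad Z=M\times_{\mathfrak g}M .$$
The variety $M$ is smooth and the projection $\pi:M\to\mathfrak g$ is proper. The group $G=GL_d\times\mathbb C^\times$ acts, the second factor scaling $\mathfrak g$ by $q^{-2}$. The integral Grothendieck group $K^G(Z)$ is an algebra over $\mathbb A=\mathbb Z[q^{\pm1}]$ under convolution [CG, 5.2]. It contains an idempotent $1_{\mathbf v}$ for each weight.

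Let $\mathbf R=\mathbb A[x_1^{\pm1},\dots,x_d^{\pm1}]$ be the representation ring of the diagonal torus of $G$, and let $\mathbb F$ be its fraction field. For a set of indices $I$, let $\Lambda_I\subseteq\mathbf R$ be the ring of symmetric Laurent polynomials in the $x_a$, $a\in I$. Dividing $\prod_{a\in J}(z-x_a)$ by $\prod_{a\in I}(z-x_a)$ shows that
$$\Lambda_{J\setminus I}\subseteq\Lambda_I\Lambda_J\qquad\text{for }I\subseteq J.\tag{1.1}$$

A *colouring* is a map $c:\{1,\dots,d\}\to\{1,\dots,N\}$. We identify it with the flag in which $D_i$ is spanned by the basis vectors of colour $\le i$. The torus fixed points of $Z$ are the pairs of colourings, with $x=0$. The *blocks* of a pair $(c,c')$ are the sets $c^{-1}(i)\cap c'^{-1}(j)$; such a block is *off-diagonal* if $i\neq j$. Their cardinalities form a matrix $A$, which determines the $GL_d$-orbit $O_A\subseteq\mathcal F^2$ of the pair.

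Let $Z_A$ and $Z_{\le A}$ be the preimages in $Z$ of $O_A$ and $\overline{O_A}$. Then $Z_A$ is a vector bundle over $O_A$, and $O_A$ is an affine bundle over a partial flag variety. Restriction to $(c,c')$ identifies $K^G(Z_A)$ with the ring $\mathbf R^{cc'}$ generated by the $\Lambda_I$, where $I$ runs over the blocks. If a class is supported on $Z_{\le A}$, we call its restriction to $Z_A$ its *leading coefficient*. The right exact localization sequences give the following.

(1.2) *For each $A$, choose classes supported on $Z_{\le A}$ whose leading coefficients span $K^G(Z_A)$. Then these classes span $K^G(Z)$.*

**1.2. The matrix of a class.** For a colouring $c$ put
$$\mathcal T(c)=\{(a,b)\mid c(a)<c(b)\},$$
$$\mathcal N(c)=\{(a,b)\mid c(a)>c(b),\ \text{ or }\ c(a)=c(b)\text{ and }\sigma_{c(a)}=-\}.$$
Pairs with $a=b$ are allowed. These sets index the weights of $T_c\mathcal F$ and of $\mathfrak n_c$. For a set of pairs $S$ put
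$$\tau(S)=\prod_{(a,b)\in S}(1-x_a/x_b),\qquad \omega(S)=\prod_{(a,b)\in S}(1-q^2x_a/x_b).$$
After localization, a class $\kappa\in K^G(Z)$ is a combination $\sum\kappa^{cc'}[c,c']$ of fixed points, with coefficients in $\mathbb F$. Its *matrix* has the entries
$$\kappa_{cc'}=\tau(\mathcal T(c))\;\kappa^{cc'}\;\omega(\mathcal N(c')).$$

**Lemma 1.** *(a) Let $\kappa$ be supported on $Z_{\le A}$. Then $\kappa_{cc'}=0$ outside $\overline{O_A}$. If $(c,c')\in O_A$ and $f\in\mathbf R^{cc'}$ is the leading coefficient, then*
$$\kappa_{cc'}=f\,w_{cc'},\qquad w_{cc'}=\frac{\omega(\mathcal N(c')\setminus\mathcal N(c))}{\tau(\mathcal T(c')\setminus\mathcal T(c))}.$$
*(b) The map sending a class to its matrix is an injective algebra homomorphism.*

*Proof.* The K-theoretic Euler class of the smooth variety $Z_A$ at $(c,c')$ is $\tau(\mathcal T(c)\cup\mathcal T(c'))\,\omega(\mathcal N(c)\cap\mathcal N(c'))$. The coefficient $\kappa^{cc'}$ is $f$ divided by this class, which gives (a).

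Multiplicativity follows from
$$[c,c']\star[c',c'']=\tau(\mathcal T(c'))\,\omega(\mathcal N(c'))\,[c,c''].$$
Suppose that $\kappa$ has zero matrix and is supported on a closed union of strata $Z_A$. By the same computation, its restriction to an open stratum of this union vanishes. So it is supported on a smaller union, and $\kappa=0$ by induction. $\square$

**1.3. Monotone chains.** Call a chain of colourings $c_0,\dots,c_r$ *monotone* if, for each pair $(a,b)$, each of the assertions $(a,b)\in\mathcal T(c_j)$ and $(a,b)\in\mathcal N(c_j)$ changes its truth value at most once as $j$ increases. Let $A_j$ be the matrix of $(c_{j-1},c_j)$, and $A$ that of $(c_0,c_r)$.

**Lemma 2.** *Suppose the chain is monotone. Let $\kappa_j$ be supported on $Z_{\le A_j}$, with leading coefficient $f_j\in\mathbf R^{c_{j-1}c_j}$. Then $\kappa_1\star\dots\star\kappa_r$ is supported on $Z_{\le A}$, with leading coefficient $f_1\cdots f_r\in\mathbf R^{c_0c_r}$.*

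*Proof.* Let $Y$ be the variety of chains of flags with $(D^{j-1},D^j)\in\overline{O_{A_j}}$ for all $j$. It is a tower of fibrations with irreducible fibres, and
$$\dim Y=|\mathcal T(c_0)|+\sum_j|\mathcal T(c_j)\setminus\mathcal T(c_{j-1})|.$$
By monotonicity the sets in this sum are disjoint, with union $\mathcal T(c_0)\cup\mathcal T(c_r)$. Hence $\dim Y=\dim O_A$, and the stabilizer of $(c_0,c_r)$ fixes every $c_j$. The orbit $Y^\circ$ of the given chain therefore maps bijectively to $O_A$ and is dense in $Y$.

It follows that $Y$ maps into $\overline{O_A}$, which gives the assertion on supports. The image of $Y\setminus Y^\circ$ is $GL_d$-stable and of smaller dimension, so it misses $O_A$. Thus only the given chain contributes to the $(c_0,c_r)$ entry of the product. Finally, $\prod_jw_{c_{j-1}c_j}=w_{c_0c_r}$ by monotonicity. $\square$

**Corollary 3.** *For any $\sigma$, the set of weights of a simple $K^G(Z)$-module has a greatest element.*

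*Proof.* The chain $c,\ \min(c,c'),\ c'$ is monotone. Indeed, an index can go down in the first step or up in the second, but not both. A truth value could change twice only if $a$ and $b$ move in different steps. In that case $c_j(a)-c_j(b)$ is strictly monotone in $j$, so it changes at most once.

Every off-diagonal block of $(c,c')$ is a block of one of the two steps. By (1.1) the products $f_1f_2$ span $\mathbf R^{cc'}$. Writing $K=K^G(Z)$, Lemma 2 and (1.2) give
$$1_{\mathbf v}K1_{\mathbf v'}=\sum_{\mathbf w\ge\mathbf v,\mathbf v'}1_{\mathbf v}K1_{\mathbf w}K1_{\mathbf v'}.$$
So any two weights of a simple module lie below a third. $\square$

**1.4. Generators.** Call a pair of colourings, or its matrix, *elementary* if one colouring is obtained from the other by moving some indices from a colour $i$ to the colour $i+1$. Then $Z_A$ is closed. The diagonal of $Z$ gives a subalgebra $K^G(M)$.

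**Proposition 4.** *Let $\sigma$ be standard. For each elementary $A$ choose a class on $Z_A$ whose leading coefficient is a unit. These classes and $K^G(M)$ generate the ring $K^G(Z)$.*

*Proof.* By (1.1), left and right multiplication by $K^G(M)$ produces all of $K^G(Z_A)$ for elementary $A$.

Let $(c,c')$ be arbitrary and put $c''=\min(c,c')$. Pass from $c''$ to $c'$ by raising the blocks with $c=i<j=c'$ one after another, in decreasing lexicographic order of $(j,i)$. Each block is raised all the way, one colour at a time. Pass from $c''$ to $c$ by the same rule, and reverse that chain. Together these give a chain from $c$ to $c'$ with elementary steps. We claim that it is monotone.

Suppose $a,b$ lie in the same block. Then $(a,b)$ is never in $\mathcal T$, and it is in $\mathcal N$ exactly when the common colour exceeds $m$. That colour varies monotonically.

Suppose they lie in different blocks, and let $\delta$ be the colour of $a$ minus the colour of $b$. The sign of $\delta$ is monotone along the chain:

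- If one index stays still, or they move in opposite directions, then $\delta$ itself is monotone.
- Suppose $a$ rises from $i$ to $j$, and afterwards $b$ rises from $i'$ to $j'$. Then $\delta$ increases from $i-i'$ to $j-i'>0$, and then decreases to $j-j'\ge0$. If the last value is zero, the first is positive.
- Two descending blocks reduce to the previous case by reversing the chain.

The two indices never move together. So neither moves during the interval where $\delta=0$, and membership in $\mathcal N$ is constant there. This proves the claim.

Each off-diagonal block $I$ is the moving block of some step, where any element of $\Lambda_I$ may be inserted. We may also multiply on the left by $K^G(M)$. By Lemma 2 and (1.1), the resulting leading coefficients span $\mathbf R^{cc'}$. Now apply (1.2). $\square$

## 2. The quantum loop superalgebra and its polynomial representation.

In this section $\sigma$ is standard.

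**2.1. Drinfeld generators and the integral form.** Give $\mathbb Z^N$ the form $(\epsilon_i,\epsilon_j)=\sigma_i\delta_{ij}$. Put
$$\alpha_i=\epsilon_i-\epsilon_{i+1},\quad \nu_i=\sigma_1+\dots+\sigma_i,\quad \phi_k(x,y)=\frac{q^kx-q^{-k}y}{x-y},\quad \delta(z)=\sum_{r\in\mathbb Z}z^r.$$
Set $\eta_m=q-q^{-1}$, and $\eta_i=1$ for $i\ne m$.

The superalgebra $\mathbf U$ over $\mathbb Q(q)$ is generated by the coefficients of the series
$$E_i(z)=\sum_{r\in\mathbb Z}E_{i,r}z^{-r},\quad F_i(z)=\sum_{r\in\mathbb Z}F_{i,r}z^{-r},\quad K_j^\pm(z)=K_j^{\pm1}+\sum_{r>0}K_{j,\pm r}z^{\mp r},$$
where $1\le i<N$ and $1\le j\le N$. Only $E_m$ and $F_m$ are odd. Put
$$\psi_i^\pm(z)=K_i^\pm(q^{\nu_i}z)/K_{i+1}^\pm(q^{\nu_i}z).$$
Brackets are supercommutators. For $X,Y$ of weights $\beta,\gamma$, where $E_i$ has weight $\alpha_i$, put $[\![X,Y]\!]=XY-(-1)^{|X||Y|}q^{(\beta,\gamma)}YX$. The relations are as follows.

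(a) The series $K_j^\pm(z)$ commute with one another, and $K_jK_j^{-1}=1$.

(b) With $\phi=\phi_{(\epsilon_j,\alpha_i)}(z,q^{\nu_i}w)$, expanded in $z^{\mp1}$,
$$K_j^\pm(z)E_i(w)=\phi\,E_i(w)K_j^\pm(z),\qquad F_i(w)K_j^\pm(z)=\phi\,K_j^\pm(z)F_i(w).$$

(c) $\displaystyle [E_i(z),F_j(w)]=\delta_{ij}\,\frac{\sigma_i\eta_i}{q-q^{-1}}\,\delta(z/w)\bigl(\psi_i^+(z)-\psi_i^-(z)\bigr)$.

(d) If $(\alpha_i,\alpha_j)=0$, then $[E_i(z),E_j(w)]=0$. Otherwise, with $p=q^{(\alpha_i,\alpha_j)}$,
$$(z-pw)E_i(z)E_j(w)=(pz-w)E_j(w)E_i(z).$$

(e) For $i\ne m$ and $j=i\pm1$, the series $[\![E_i(z_1),[\![E_i(z_2),E_j(w)]\!]]\!]$ is antisymmetric in $z_1,z_2$.

(f) If $m,n\ge2$, the same holds for $[\![E_m(z_1),[\![E_{m+1}(w),[\![E_m(z_2),E_{m-1}(u)]\!]]\!]]\!]$.

We also impose (d), (e), (f) with $E,q$ replaced by $F,q^{-1}$. This is the Drinfeld presentation at level zero [Y], [BM], extended to $\mathfrak{gl}(m|n)$, with $E_m$ multiplied by $q-q^{-1}$. After specialization this rescaling matters only at $q=\pm1$.

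Define series $P_j^\pm(z)$ in $z^{\mp1}$, with constant term $1$, by
$$K_j^\pm(z)=K_j^{\pm1}\,P_j^\pm(q^{-2\nu_{j-1}}z)/P_j^\pm(q^{-2\nu_j}z).$$
Following the even case [CP], [FM2], let $\mathbf U_{\mathbb A}$ be the $\mathbb A$-subalgebra generated by the divided powers $E_{i,r}^{(k)}=E_{i,r}^k/[k]!$ and $F_{i,r}^{(k)}$, the coefficients of the $P_j^\pm(z)$, the $K_j^{\pm1}$, and the binomials
$$\begin{bmatrix}K_j;r\\k\end{bmatrix}=\prod_{l=1}^k\frac{K_jq^{r-l+1}-K_j^{-1}q^{l-r-1}}{q^l-q^{-l}}\qquad(r\in\mathbb Z,\ k\ge0).$$
Here $[k]=(q^k-q^{-k})/(q-q^{-1})$. For $i=m$ the divided powers with $k\ge2$ vanish. A subscript $t\in\mathbb C^\times$ denotes the specialization of an $\mathbb A$-algebra at $q=t$. In particular, $\mathbf U_t$ is the specialization of $\mathbf U_{\mathbb A}$.

**2.2. The operators.** Put
$$g_j(x,y)=\phi_1(x,y),\quad h_j(x,y)=1\qquad(j\le m),$$
$$g_j(x,y)=\frac1{y-x},\quad h_j(x,y)=qx-q^{-1}y\qquad(j>m).$$
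Then
$$g_j(x,y)h_j(y,x)=\phi_{\sigma_j}(x,y)=\phi_{-\sigma_j}(y,x),\qquad g_j(x,y)h_j(x,y)=\sigma_j\phi_1(x,y).\tag{2.1}$$

We define matrices over $\mathbb F$, indexed by colourings. Suppose that $c,c'$ differ only at $k$, with $c(k)=i$ and $c'(k)=i+1$. Let $I$ and $J$ be the sets of the other indices of colours $i$ and $i+1$. Set
$$\hat E_i(z)_{cc'}=\eta_i\,\delta(q^{\nu_i}x_k/z)\prod_{a\in I}g_i(x_k,x_a)\prod_{a\in J}h_{i+1}(x_k,x_a),$$
$$\hat F_i(z)_{c'c}=\delta(q^{\nu_i}x_k/z)\prod_{a\in I}h_i(x_a,x_k)\prod_{a\in J}g_{i+1}(x_a,x_k).$$
All other entries are zero. Let $\hat K_j^\pm(z)$ be diagonal, with entry at $c$ the expansion in $z^{\mp1}$ of $\prod_{c(a)=j}\phi_{\sigma_j}(z,q^{2\nu_j}x_a)$. Equivalently, at a colouring $c$ of weight $\mathbf v$,
$$\hat K_j=q^{\sigma_jv_j},\qquad \hat P_j^\pm(z)=\prod_{c(a)=j}\bigl(1-(x_a/z)^{\pm1}\bigr).\tag{2.2}$$

**Proposition 5.** *These matrices define a representation $u\mapsto\hat u$ of $\mathbf U$.*

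*Proof.* Relation (a) is clear. Relation (b) follows from $\phi_k(z,q^{2k}x)^{-1}=\phi_{-k}(z,x)$.

*Relations (c) and (d), distinct indices.* Consider the terms of $X(z)Y(w)$ and $Y(w)X(z)$ in which $X$ recolours an index $k$ and $Y$ recolours an index $l\neq k$. Put $x=x_k$ and $y=x_l$. The two terms differ only in the factors involving both $x$ and $y$. These are listed below, and they equal $1$ for the remaining pairs of currents.

| $X,Y$ | in $XY$ | in $YX$ |
|---|---|---|
| $E_i,F_i$ | $g_{i+1}(x,y)h_{i+1}(x,y)$ | $g_i(x,y)h_i(x,y)$ |
| $E_i,F_{i+1}$ | $h_{i+1}(x,y)$ | $h_{i+1}(x,y)$ |
| $E_i,F_{i-1}$ | $g_i(x,y)$ | $g_i(x,y)$ |
| $E_i,E_i$ | $g_i(x,y)h_{i+1}(y,x)$ | $g_i(y,x)h_{i+1}(x,y)$ |
| $F_i,F_i$ | $h_i(x,y)g_{i+1}(y,x)$ | $h_i(y,x)g_{i+1}(x,y)$ |
| $E_i,E_{i+1}$ | $g_{i+1}(y,x)h_{i+1}(x,y)$ | $1$ |
| $F_i,F_{i+1}$ | $1$ | $g_{i+1}(y,x)h_{i+1}(x,y)$ |

By (2.1), the ratio in the first row is $\sigma_i\sigma_{i+1}$, which is the sign in the supercommutator. For $i\ne m$ the fourth row reads $\phi_{\sigma_i}(x,y),\ \phi_{\sigma_i}(y,x)$, and the fifth is its reverse, as (d) requires. For $i=m$ the two entries in each of these rows are opposite. In the last two rows, the delta functions turn the non-trivial entry into $(pz-w)/(z-pw)$ with $p=q^{-\sigma_{i+1}}$. This again agrees with (d).

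*Relations (c) and (d), one index recoloured twice.* Such terms occur in $\hat E_i(z)\hat E_{i+1}(w)$ and in $\hat F_{i+1}(w)\hat F_i(z)$. They are supported on $w=q^{\sigma_{i+1}}z$, so the linear factor in (d) kills them.

The only other such terms form the diagonal of $[\hat E_i(z),\hat F_i(w)]$. At a colouring $c$, the series $\hat\psi_i^\pm$ are the expansions of the rational function given by
$$\psi_i(q^{\nu_i}x)=\prod_{c(a)=i}\phi_{\sigma_i}(x,x_a)\prod_{c(a)=i+1}\phi_{-\sigma_{i+1}}(x,x_a).\tag{2.3}$$
Let $r_k$ be the value at $x=x_k$ of this product with its $k$-th factor omitted, and put
$$\Sigma=\Bigl(\sum_{c(k)=i}-\ \sigma_i\sigma_{i+1}\sum_{c(k)=i+1}\Bigr)\,r_k\,\delta(q^{\nu_i}x_k/z).$$
By (2.1), the diagonal entry of the supercommutator is $\eta_i\,\delta(z/w)\,\Sigma$. By partial fractions, $\hat\psi_i^+(z)-\hat\psi_i^-(z)=\sigma_i(q-q^{-1})\Sigma$. This proves (c).

*Relations (e) and (f).* The entries of a monomial in the currents $\hat E_{i_b}(z_b)$ lie in the $\mathbb F$-span of the products $\prod_b\delta(q^{\nu_{i_b}}x_{k_b}/z_b)$. Use (d) to arrange the currents in a fixed order with increasing subscripts. The linear factors by which we must divide act on these products by scalars $q^l(x_k-q^{\pm2}x_{k'})\neq0$, so the divisions are legitimate. Each Serre expression thus becomes a rational function times one ordered monomial.

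To see that this function is zero we may compute formally, dividing freely in (d). With $p=q^{\sigma_i}$, the bracket in (e) becomes
$$(p-p^{-1})^2\,\frac{w\bigl((z_1+z_2)w-(p+p^{-1})z_1z_2\bigr)}{(z_1-pw)(z_2-pw)}\cdot\frac{E_i(z_1)E_i(z_2)}{z_1-p^{-2}z_2}\,E_j(w).$$
The bracket in (f) becomes
$$(q-q^{-1})^3\,\frac{z_1z_2\,u(w-u)}{\prod_{b=1,2}(z_b-qu)(z_b-q^{-1}w)}\;E_m(z_1)E_m(z_2)E_{m+1}(w)E_{m-1}(u).$$
Both are antisymmetric by (d). The argument for the $F$'s is the same, with decreasing subscripts. $\square$

**2.3. The homomorphism to K-theory.**

**Theorem 1.** *There is a unique $\mathbb A$-algebra homomorphism $\Psi:\mathbf U_{\mathbb A}\to K^G(Z)$ such that $\Psi(u)$ has matrix $\hat u$ for all $u$.*

*Proof.* By Lemma 1 it suffices to show that the matrix of each generator comes from a class. For the Cartan generators, (2.2) gives classes in $K^G(M)$.

Let $(c,c')$ be elementary, with moving block $B$ of size $k$, on which $c=i$ and $c'=i+1$. Let $I,J$ be the sets of the other indices of colours $i,i+1$. Then $\mathcal T(c')\setminus\mathcal T(c)=I\times B$, and $\mathcal N(c')\setminus\mathcal N(c)$ is the union of
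$$B\times I\ \ (\text{if }i\le m),\qquad B\times J\ \ (\text{if }i\ge m),\qquad B\times B\ \ (\text{if }i=m).$$
In the other direction, $\mathcal T(c)\setminus\mathcal T(c')=B\times J$, and $\mathcal N(c)\setminus\mathcal N(c')$ is $J\times B$, empty, or $I\times B$ according as $i<m$, $i=m$ or $i>m$.

The $(c,c')$ entry of a product of $k$ operators $\hat E_{i,r}$ is a sum over the orderings of $B$. The factors involving $I$ or $J$ are common to all terms, and they agree up to signed monomials with the corresponding factors of $w_{cc'}$. The factors involving two elements of $B$ are given by the fourth row of the table. For $i\ne m$ we use the identity [M, III (1.4)]
$$\sum_{\text{orderings of }B}\ \prod_{b\prec b'}\phi_{\pm1}(x_b,x_{b'})=[k]!,$$
and for $i=m$ we use the Vandermonde determinant. We find that
$$\hat E_{i,r}^{(k)}\quad(i\ne m),\qquad \hat E_{m,r}\hat E_{m,r+1}\cdots\hat E_{m,r+k-1}\tag{2.4}$$
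have $(c,c')$ entry equal to $w_{cc'}$ times a signed monomial lying in $\mathbf R^{cc'}$. The same holds for the $F$'s and $w_{c'c}$, by the fifth row.

These matrices are equivariant for permutations of the indices. Hence they are the matrices of signed sums of line bundles on the elementary $Z_A$. $\square$

**2.4. Surjectivity.**

**Theorem 2.** *For all $m,n,d$, the map $\Psi:\mathbf U_{\mathbb A}\to K^G(Z)$ is surjective. In particular, $\mathbf U_t\to K^G(Z)_t$ is surjective for every $t\in\mathbb C^\times$.*

*Proof.* The element $\prod_j\left[\begin{smallmatrix}K_j^{\sigma_j};0\\v_j\end{smallmatrix}\right]$ lies in $\mathbf U_{\mathbb A}$, and it acts in weight $\mathbf v'$ by $\prod_j\left[\begin{smallmatrix}v'_j\\v_j\end{smallmatrix}\right]$. All weights have sum $d$, so its image is $1_{\mathbf v}$. By (2.2), the image of $\Psi$ then contains $K^G(M)$.

Multiplying the elements (2.4) and their analogues for $F$ by the $1_{\mathbf v}$, we get a class with unit leading coefficient on every elementary $Z_A$. Proposition 4 completes the proof. $\square$

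## 3. Simple modules and their characters.

**3.1. Specialization.** Until 3.4 the sequence $\sigma$ is arbitrary; we write it as a superscript when necessary. Fix $a=(s,t)\in G$ with $s$ diagonal. Let $G(s)$ be the centralizer of $s$ in $GL_d$, and let $e\le\infty$ be the order of $t^2$. We regard $\mathbb C^d$ as graded by the eigenvalues of $s$. Then
$$\mathfrak g^a=\{x\in\mathfrak g\mid sxs^{-1}=t^2x\}.$$

The *type* of a graded flag is $\mathbf u=(\mathbf u_1,\dots,\mathbf u_N)$, where $\mathbf u_j$ is the multiset of eigenvalues of $s$ on $D_j/D_{j-1}$. Types label the components $M_{\mathbf u}$ of $M^a$. Put $\mathcal L_{\mathbf u}=\pi_*\mathbb C_{M_{\mathbf u}}$ and $\mathcal L=\bigoplus\mathcal L_{\mathbf u}$. These are semisimple complexes on $\mathfrak g^a$, by the decomposition theorem. Simple summands will always be counted up to shift. Let $\mathcal F_x$ be the fibre of $M^a$ over $x$.

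The strata $Z_A$ are iterated affine bundles over partial flag varieties. Hence localization and Riemann–Roch [CG, 5.11.10, 5.11.11] give, as in [CG, 8.1.5], an algebra isomorphism with Borel–Moore homology
$$K^G(Z)\otimes_{R(G)}\mathbb C_a\simeq H_*(Z^a).$$
We use the following general facts [CG, 8.6.7, 8.6.12, 8.6.23].

- The right-hand side is the algebra $\mathrm{Ext}^*(\mathcal L,\mathcal L)$.
- Its simple modules are the multiplicity spaces $L_{\mathcal P}$ of the simple summands $\mathcal P$ of $\mathcal L$.
- The module $H_*(\mathcal F_x)=H^*(i_x^!\mathcal L)$ has a natural filtration with associated graded module $\bigoplus_{\mathcal P}L_{\mathcal P}\otimes H^*(i_x^!\mathcal P)$.

The components $M_{\mathbf u}$ decompose any module as $L=\bigoplus L_{\mathbf u}$. A class in $K^G(M)$ acts on $L_{\mathbf u}$ by its value at $\mathbf u$ plus a nilpotent operator. For standard $\sigma$, the $L_{\mathbf u}$ are therefore the generalized eigenspaces of the $P_j^\pm(z)$. The *$q$-character* of $L$ is
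$$\mathrm{ch}\,L=\sum_{\mathbf u}\dim L_{\mathbf u}\ \prod_j\prod_{\xi\in\mathbf u_j}Y_{j,\xi}.$$

**3.2. Strata and standard modules.** An element $x\in\mathfrak g^a$ is the direct sum of a nilpotent part $x_0$ and an invertible part $x_1$.

The nilpotent part is described by a multiset $O$ of *segments*. The segment $(\xi;l)$ stands for a Jordan block with basis $b,xb,\dots,x^{l-1}b$, where $sb=\xi b$.

The invertible part vanishes if $e=\infty$. If $e<\infty$, a simple graded $\mathbb C[x]$-module with $x$ invertible has as its spectrum a coset $C$ of $t^{2\mathbb Z}$ in $\mathbb C^\times$. It is determined by $C$ and the scalar $x^e$.

A *label* is a pair $\lambda=(O,\rho)$, where $\rho=(\rho_C)$ is a family of partitions indexed by the finite cosets. We require that the spectrum of $s$ consist of that of $O$ together with $k_C=|\rho_C|$ copies of each $C$. Let $S_\lambda\subseteq\mathfrak g^a$ be the set of $x$ such that $x_0$ has type $O$ and $x_1$ is a sum of pairwise non-isomorphic simple modules. It is smooth and irreducible. Ordering the simple summands gives a connected Galois cover of $S_\lambda$ with group $\mathfrak S=\prod_C\mathfrak S_{k_C}$. So $\rho$ defines an irreducible local system on $S_\lambda$. Let $IC_\lambda$ be its intersection complex. Complexes of this kind appear in Lusztig's work on affine quivers [L].

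For a segment put
$$\chi_{\xi,l}=\sum Y_{c_1,\xi}\,Y_{c_2,t^2\xi}\cdots Y_{c_l,t^{2l-2}\xi}.$$
The sum runs over $N\ge c_1\ge\dots\ge c_l\ge1$, where only colours of sign $-$ may be repeated. Put $Y_{j,C}=\prod_{\xi\in C}Y_{j,\xi}$ and
$$\chi_\lambda=\prod_{(\xi;l)\in O}\chi_{\xi,l}\ \cdot\ \prod_C\mathrm{Schur}_{\rho_C}\bigl(Y_{j,C}:\sigma_j=-\bigr).$$

**Lemma 6.** *The spaces $H_*(\mathcal F_x)$ form a local system on $S_\lambda$ whose monodromy factors through $\mathfrak S$. The standard module $\Delta_\lambda=\mathrm{Hom}_{\mathfrak S}(\rho,H_*(\mathcal F_x))$ has $q$-character $\chi_\lambda$.*

*Proof.* First let $x$ be nilpotent. We use the method of [DLP]. Choose a graded Jordan basis. Let $\gamma$ be the Jacobson–Morozov cocharacter that is diagonal in this basis; it grades $\mathfrak g$, with $x\in\mathfrak g_2$. Let $Q\subseteq G(s)$ be the parabolic subgroup of non-negative weights. Since $[\mathfrak g_{\ge0},x]=\mathfrak g_{\ge2}$, the orbit $Qx$ is open in $V=\mathfrak g^a\cap\mathfrak g_{\ge2}$.

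Let $X$ be a $Q$-orbit of graded flags. The set $\{(D,x')\in X\times V\mid x'\in\mathfrak n_D\}$ is a vector bundle over $X$, and it maps equivariantly to $V$. Its fibre $X\cap\mathcal F_x$ over $x$ is therefore smooth.

Multiply a high power of $\gamma$ by a generic cocharacter that is scalar on each Jordan block. The resulting action preserves $\mathcal F_x$ and fixes only the coordinate flags. Its attracting cells in the variety of graded flags are the orbits of a Borel subgroup of $Q$. By the Białynicki-Birula theorem, applied to the $X\cap\mathcal F_x$, these cells cut out an affine paving of $\mathcal F_x$, with one cell for each coordinate flag in $\mathcal F_x$. Counting these flags by type gives $\prod\chi_{\xi,l}$.

In general, an $x$-stable subspace splits along $x=x_0\oplus x_1$. For $x\in S_\lambda$, a point of $\mathcal F_x$ thus consists of a point of $\mathcal F_{x_0}$ and a colour of sign $-$ for each simple summand of $x_1$. The stabilizer of $x$ in $G(s)$ is connected, so the monodromy only permutes these summands. The formula follows by Schur–Weyl duality. $\square$

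**Proposition 7.** *Every simple summand of $\mathcal L$ is one of the $IC_\lambda$.*

*Proof.* Let $\mathcal P$ be a simple summand, and let $x=x_0\oplus x_1$ be a general point of its support. Let $U$ be the set of elements $x_0\oplus x_1'\in\mathfrak g^a$, with $x_1'$ invertible on the same space as $x_1$. Then $\mathcal L|_U=H^*(\mathcal F_{x_0})\otimes\mathcal L_1$, where $\mathcal L_1$ is the analogue of $\mathcal L$ for the invertible part.

Choose one eigenspace of $s$ for each coset occurring in the invertible part. A graded $x_1'$-stable flag is equivalent to a family of $(x_1')^e$-stable flags in these eigenspaces, and the steps of sign $+$ must be trivial. So the map defining $\mathcal L_1$ is a smooth base change of a union of products of partial Grothendieck–Springer maps. These maps are small. Hence $\mathcal L|_U$ is semisimple, and all its simple summands have support $U$.

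Since $\mathcal P|_U$ is a non-zero summand, the support of $\mathcal P$ contains $U$. It is therefore the closure of the stratum with nilpotent part $x_0$. By Lemma 6, the local system of $\mathcal P$ comes from a representation of $\mathfrak S$. $\square$

Write $L_{\lambda,\mathbf u}$ for the multiplicity space of $IC_\lambda$ in $\mathcal L_{\mathbf u}$, and put $L_\lambda=\bigoplus_{\mathbf u}L_{\lambda,\mathbf u}$.

**3.3. Changing the sequence of signs.** For $x\in S_\lambda$, let $\mathbf k_i(\lambda)$ be the spectrum of $s$ on $\ker x^i/\ker x^{i-1}$. Suppose that $\sigma=(+^m,\sigma')$. Any flag in $\mathcal F_x$ satisfies $D_i\subseteq\ker x^i$ for $i\le m$. Hence
$$L_{\lambda,\mathbf u}\ne0\ \Longrightarrow\ |\mathbf u_1|+\dots+|\mathbf u_i|\le\dim\ker x^i\qquad(i\le m).\tag{3.1}$$
If all these are equalities, then $\mathbf u_i=\mathbf k_i(\lambda)$ for $i\le m$.

Let $\bar\lambda=(\bar O,\rho)$ be the label of the endomorphism induced on $\mathbb C^d/\ker x^m$. Thus $\bar O$ consists of the segments $(\xi;l-m)$, for $(\xi;l)\in O$ with $l>m$.

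**Lemma 8.** *If $\mathbf u=(\mathbf k_1(\lambda),\dots,\mathbf k_m(\lambda),\bar{\mathbf u})$, then $\dim L^\sigma_{\lambda,\mathbf u}=\dim L^{\sigma'}_{\bar\lambda,\bar{\mathbf u}}$.*

*Proof.* Let $X$ be the set of $x$ for which $\ker x,\dots,\ker x^m$ have the graded dimensions prescribed by $\lambda$. Let $X^+$ be the closed set on which these dimensions are at least as large. Then $X$ is open in $X^+$ and contains $S_\lambda$, and $\mathcal L_{\mathbf u}$ is supported on $X^+$. So the multiplicity can be computed on $X$. By equivariance, it can be computed on the subset $X_0$ where the spaces $\ker x^i$, $i\le m$, form a fixed flag $(W_i)$.

The set $X_0$ is open in the vector space $\{x\in\mathfrak g^a\mid xW_i\subseteq W_{i-1},\ i\le m\}$. Passing to $\mathbb C^d/W_m$ is a linear surjection from this space onto the analogue of $\mathfrak g^a$ for the quotient. Over $X_0$ we have $D_i=W_i$ for $i\le m$, so $\mathcal L^\sigma_{\mathbf u}$ is the pull-back of $\mathcal L^{\sigma'}_{\bar{\mathbf u}}$.

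Each simple summand pulls back, up to shift, to zero or to the intersection complex of the preimage of its stratum. The label $\lambda$ is determined by $\bar\lambda$ and the $\mathbf k_i(\lambda)$, $i\le m$. So $IC_\lambda|_{X_0}$ arises exactly from $IC_{\bar\lambda}$. $\square$

In particular,
$$L_\lambda^\sigma\ne0\ \text{ for all }\lambda\quad\text{if }\sigma=(+^{m'},-^{n'})\text{ with }m',n'\ge d.\tag{3.2}$$
Indeed, Lemma 8 reduces this to the label $(\emptyset,\rho)$ and the sequence $(-^{n'})$. The stratum is then open, and $\rho$ occurs on it by Lemma 6.

The next lemma is a geometric counterpart of odd reflections.

**Lemma 9.** *The set of simple summands of $\mathcal L^\sigma$ does not change when $\sigma$ is permuted.*

*Proof.* It suffices to compare $(+,-)$ with $(-,+)$ in positions $i,i+1$. Forgetting $D_i$ maps both varieties $M^a$ properly to the variety $M'$ attached to the sequence with a single $-$ in place of these two signs. On $M'$, the element $x$ induces an endomorphism $\bar x$ of $D_{i+1}/D_{i-1}$ whose graded components are unconstrained. The fibres of the first map consist of the graded subspaces of $\ker\bar x$. The fibres of the second consist of the graded subspaces containing $\mathrm{im}\,\bar x$.

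Stratify each component of $M'$ by the graded rank of $\bar x$. Over a stratum, both maps are unions of products of Grassmann bundles, so their cohomology sheaves are constant. Hence every simple summand of either direct image is the intersection complex of a stratum, with constant coefficients.

Every stratum occurs for both maps. To see this, prescribe for the subspace the graded dimension of $\ker\bar x$, respectively $\mathrm{im}\,\bar x$. That component maps birationally onto the closure of the stratum. The two direct images on $M'$ thus have the same simple summands. Now push forward to $\mathfrak g^a$. $\square$

Finally, the trace form identifies the dual of $\mathfrak g^a$ with $\mathfrak g^{a'}$, where $a'=(s,t^{-1})$. The spaces $\mathfrak n_D$ for the sequences $(+^n)$ and $(-^n)$ are orthogonal complements. So, up to shift, the Fourier–Sato transform gives
$$\mathcal L^{(+^n)}_{\mathbf u}\ \text{ on }\mathfrak g^{a'}\quad\longmapsto\quad\mathcal L^{(-^n)}_{\mathbf u}\ \text{ on }\mathfrak g^{a}.\tag{3.3}$$
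Let $O'\subseteq\mathfrak g^{a'}$ be a nilpotent orbit, described by segments for the parameter $t^{-1}$. By (3.1) and Lemma 8, the complex $IC_{O'}$ occurs on the left for some $\mathbf u$ exactly when all segments of $O'$ have length $\le n$. Taking $n$ large, Proposition 7 shows that its Fourier transform is $IC_\mu$ for some label $\mu$. We denote this label by $O'^\vee$. If $e=\infty$, it is the Zelevinsky dual of $O'$; see [EM].

**3.4. Multiplicities and highest weights.** From now on $\sigma=(+^m,-^n)$. For labels $\lambda$ and $\mu=(O,\rho)$ put
$$p_{\mu\lambda}=\sum_i\bigl[\,\mathcal H^i(IC_\lambda)|_{S_\mu}:\rho\,\bigr].$$
This makes sense by (3.2) and Lemma 6. The matrix $p$ does not depend on $m,n$. It is unitriangular when the labels are ordered by the dimensions of their strata.

**Theorem 3.** *Let $t\in\mathbb C^\times$ be arbitrary. The non-zero $L_\lambda$ are pairwise non-isomorphic simple $\mathbf U_t$-modules. As $s$ varies they exhaust the simple $K^G(Z)_t$-modules. If $L_\lambda\neq0$, then $[\Delta_\mu:L_\lambda]=p_{\mu\lambda}$. For every $\lambda$,*
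$$\mathrm{ch}\,L_\lambda=\sum_\mu(p^{-1})_{\lambda\mu}\,\chi_\mu .$$

*Proof.* The algebra $K^G(Z)$ is finite over its central subring $R(G)$. So each simple module of $K^G(Z)_t$ has a central character $a$. The first two assertions now follow from 3.1, Proposition 7 and Theorem 2.

The action and the filtration in 3.1 come from morphisms of complexes, so they commute with monodromy along $S_\mu$. Take the multiplicity space of $\rho$. Since $IC_\lambda$ and $\rho$ are self-dual, costalks may be replaced by stalks, and we get the multiplicity formula. By Lemma 6, it follows that $\chi_\mu=\sum_\lambda p_{\mu\lambda}\,\mathrm{ch}\,L_\lambda$. Now invert $p$. $\square$

**Theorem 4.** *Let $t\in\mathbb C^\times$ be arbitrary. Then $L_\lambda\ne0$ if and only if $\bar\lambda=O'^\vee$ for a nilpotent orbit $O'$ whose segments all have length $\le n$. In that case the highest weight space of $L_\lambda$ is a line, of type*
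$$\bigl(\mathbf k_1(\lambda),\dots,\mathbf k_m(\lambda),\ \mathbf k_1(O'),\dots,\mathbf k_n(O')\bigr).$$

*Proof.* Suppose $L_\lambda\ne0$. We first show that its greatest weight gives equality in (3.1) for all $i\le m$. We enlarge and reorder the sequence of signs, in the spirit of [BK].

Put $\tilde\sigma=(+^m,-^{n+d},+^d)$. The weight spaces of $L_\lambda$ are the weight spaces of $L_\lambda^{\tilde\sigma}$ for which $v_1+\dots+v_N=d$. By (3.2) and Lemma 9, the label $\bar\lambda$ occurs for the sequence $(-^{n+d},+^d)$. By Lemma 8, some weight of $L_\lambda^{\tilde\sigma}$ then gives equality in (3.1).

By Corollary 3, $L_\lambda^{\tilde\sigma}$ has a greatest weight. It dominates the weight just found, so it gives equality in (3.1). It also dominates the weights of $L_\lambda$, so it satisfies $v_1+\dots+v_N=d$. Thus it is the greatest weight of $L_\lambda$, and the claim follows.

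Together with Lemma 8, this shows that $L_\lambda\ne0$ if and only if $L_{\bar\lambda}^{(-^n)}\ne0$. By (3.3), that is the stated condition. The last $n$ entries of the greatest weight form the greatest weight of $L_{O'}^{(+^n)}$. By (3.1) and Lemma 8, applied to $O'$, this is the weight of the flag of kernels, and it has multiplicity one. $\square$

**Example.** Let $d=e<\infty$, and let the spectrum of $s$ be one coset $C$. Then $\mathfrak g^a=\mathbb C^e$, and the closures of the strata are the coordinate subspaces. The open stratum has label $(\emptyset,(1))$. The hyperplanes correspond to the single segments $(\xi;e)$, $\xi\in C$. Theorem 3 gives
$$\mathrm{ch}\,L_{(\xi;e)}=\chi_{\xi,e}-\sum_{j>m}Y_{j,C}.$$
The correction comes from the non-nilpotent stratum, and it disappears when $n=0$.

**3.5. Roots of unity.** A $\mathbf U_t$-module is a *weight module* if it is a direct sum of spaces $L_{\mathbf v}$, $\mathbf v\in\mathbb Z^N$, on which the $K_j$ and their binomials act through $K_j=q^{\sigma_jv_j}$. Put
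$$Q_i^\pm(z)=P_i^\pm(z)/P_{i+1}^\pm(q^{-2\sigma_i}z)\quad(i\ne m),\qquad Q_m^\pm(z)=P_m^\pm(z)P_{m+1}^\pm(z).$$
Then, for all $i$,
$$\psi_i^\pm(q^{\nu_i}z)=(K_i/K_{i+1})^{\pm1}\,Q_i^\pm(q^{2\sigma_i}z)/Q_i^\pm(z).\tag{3.4}$$

Extend scalars to $\mathbb C[q^{\pm1}]$. Let $\mathbf U_i^+$ and $\mathbf U_i^-$ be generated by the $E_{i,r}^{(k)}$ and by the $F_{i,r}^{(k)}$. For $i\ne m$, let $\mathbf U_i^0$ be generated by $(K_i/K_{i+1})^{\pm1}$, its binomials, and the coefficients of $Q_i^\pm$. Let $\mathbf U_m^0$ be generated by the coefficients of $\psi_m^\pm$. Let $\mathbf U^\pm$ and $\mathbf U'^0$ be generated by all the $\mathbf U_i^\pm$ and by all the $\mathbf U_i^0$. Let $\mathbf U^0\supseteq\mathbf U'^0$ be generated by all the Cartan generators of $\mathbf U_{\mathbb A}$.

For $i\ne m$ we use two known results on the restricted quantum loop algebra of $\mathfrak{sl}(2)$.

**(R1)** $\mathbf U_i^+\mathbf U_i^-\subseteq\mathbf U_i^-\mathbf U_i^0\mathbf U_i^+$ [CP, Proposition 6.1].

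**(R2)** In a finite-dimensional weight module at a root of unity, consider an eigenvector of $\mathbf U_i^0$ of weight $\mathbf v$ that is killed by all $E_{i,r}^{(k)}$, $k>0$. Then $Q_i^\pm(z)$ acts on it by $\prod_{\xi\in X_i}(1-(\xi/z)^{\pm1})$, for a multiset $X_i$ of $v_i-v_{i+1}$ non-zero numbers [CP, Theorem 8.2], [FM1, Theorem 2.4].

**Lemma 10.** *The products $\mathbf U^-\mathbf U^0\mathbf U^+$ and $\mathbf U'=\mathbf U^-\mathbf U'^0\mathbf U^+$ are subalgebras. In particular, the first is the whole integral form.*

*Proof.* Relation (b) gives
$$P_j^\pm(z)E_i(w)=\bigl(1-(q^{-\nu_i}w/z)^{\pm1}\bigr)^{\delta_{j,i}-\delta_{j,i+1}}E_i(w)P_j^\pm(z).$$
So conjugation by any of the series $P^\pm_j,Q^\pm_j,\psi^\pm_m$ multiplies $E_i(w_1)\cdots E_i(w_k)$ by a series whose coefficients are symmetric Laurent polynomials in the $w$'s over $\mathbb A$.

Multiplication by such a polynomial preserves the degree $k$ part of $\mathbf U_i^+$. This is clear for $i=m$. For $i\ne m$, the degree $k$ part of the algebra defined by (d) is the space of symmetric Laurent polynomials in $k$ variables (the rank one shuffle algebra). Ordered products of divided powers correspond, up to powers of $q$, to the Hall–Littlewood polynomials, and these form an integral basis [M, III.2].

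The same holds for the $F$'s, and the binomials are merely shifted. Hence $\mathbf U^0\mathbf U_i^\pm=\mathbf U_i^\pm\mathbf U^0$, and likewise for $\mathbf U'^0$. Now (c) and (R1) give $\mathbf U_i^+\mathbf U^-\subseteq\mathbf U^-\mathbf U'^0\mathbf U_i^+$, by induction on the length of a monomial in $\mathbf U^-$. The lemma follows. $\square$

**Theorem 5.** *Let $t$ be a root of unity, and let $L$ be a finite-dimensional simple weight module of $\mathbf U_t$. Then there are $d,s,\lambda$ and a linear isomorphism $L\to L_\lambda$ which*

- *commutes with all the $E_{i,r}^{(k)}$ and $F_{i,r}^{(k)}$,*
- *translates weights by a constant, and*
- *commutes with each $P_j^\pm(z)$ up to a scalar series.*

*Thus Theorem 3 gives the $q$-character of $L$, relative to its highest weight.*

*Proof.* Choose an eigenvector $\ell$ of $\mathbf U^0$ of maximal weight $\mathbf v$. By Lemma 10, $L=\mathbf U^-\ell$ and $L_{\mathbf v}=\mathbb C\ell$.

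The space of vectors killed by all $E_{i,r}^{(k)}$, $k>0$, is graded by weights and stable under $\mathbf U^0$. Any eigenvector in it generates $L$ under $\mathbf U^-$, so this space is $\mathbb C\ell$. Every non-zero $\mathbf U'$-submodule meets it. Hence $L$ is simple over $\mathbf U'$.

The matrix coefficient of $\ell$, restricted to $\mathbf U'$, depends only on the character of $\mathbf U'^0$ on $\ell$. So this character determines $L$ as a $\mathbf U'$-module. The same applies to each non-zero $L_\lambda$. It therefore suffices to find $\lambda$ giving the same character. The assertions on weights and on the $P_j^\pm(z)$ then follow from $L=\mathbf U^-\ell$ and relation (b).

*The even nodes.* Let $X_i$, $i\ne m$, be the multisets given by (R2). Let $O'$ consist of the segments $(\xi;j)$ with $1\le j<n$ and $\xi\in X_{m+j}$, for the parameter $t^{-1}$. Write $O'^\vee=(\bar O,\rho)$. Let $O$ consist of

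- the segments of $\bar O$, each lengthened by $m$;
- the segments $(\xi;i)$ with $1\le i<m$ and $\xi\in X_i$;
- the segments $(\xi;m)$ with $\xi$ in a multiset $X$, still to be chosen.

Put $\lambda=(O,\rho)$. By Theorem 4, $L_\lambda\ne0$, and its highest type $\mathbf u$ satisfies $\mathbf u_i=X_i\sqcup t^{2\sigma_i}\mathbf u_{i+1}$ for $i\ne m$. So the two characters agree on $\mathbf U_i^0$ for $i\neq m$. If $mn=0$, take $X=\emptyset$ and we are done.

*The odd node.* We have $\mathbf u_m\sqcup\mathbf u_{m+1}=X\sqcup X^0$, where $X^0$ does not depend on $X$. By (2.3), the series $\psi_m^\pm(t^mz)$ act on the highest weight vector of $L_\lambda$ by the expansions of
$$\prod_{\xi\in X\sqcup X^0}\phi_1(z,\xi),\qquad \phi_1(z,\xi)=\frac{tz-t^{-1}\xi}{z-\xi}.$$

Let $\psi^\pm(z)$ be the eigenvalues of $\psi_m^\pm(z)$ on $\ell$. There is a non-trivial relation $\sum_rb_rF_{m,r}\ell=0$. Applying $E_m(z)$, as in [Z], gives
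$$\Bigl(\sum_rb_rz^r\Bigr)\bigl(\psi^+(z)-\psi^-(z)\bigr)=0.$$
So $\psi^\pm$ are the expansions of a single rational function $\psi$, with $\psi(\infty)=\psi(0)^{-1}=t^{v_m+v_{m+1}}$.

By (3.4), the product $\prod_{j=0}^{e-1}\psi(t^{2j}z)$ telescopes to a constant. Hence the divisor of $\psi$ has degree zero on every coset of $t^{2\mathbb Z}$. The divisor of $\phi_1(z,\xi)$ is $(t^{-2}\xi)-(\xi)$. Therefore
$$\psi(t^mz)=\varepsilon\prod_\xi\phi_1(z,\xi)^{n_\xi}$$
for a constant $\varepsilon$ and integers $n_\xi$, almost all zero. Evaluating at $0$ and $\infty$ gives $\varepsilon^2=1$ and $\varepsilon\in t^{\mathbb Z}$. So $\varepsilon$ is a power of $t^e=\pm1$.

For any coset $C$ we have $\prod_{\xi\in C}\phi_1(z,\xi)=t^e$. By adding whole cosets to $(n_\xi)$, we can arrange that $\varepsilon=1$ and that $(n_\xi)$ is a multiset containing $X^0$. Let $X$ be the complement of $X^0$ in it. Then the two characters also agree on $\mathbf U_m^0$. $\square$

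**Remark.** The proof shows exactly which characters of $\mathbf U'^0$ occur. The Drinfeld polynomials at the even nodes are arbitrary. At the odd node one may take any rational function $\psi$ with $\psi(\infty)=\psi(0)^{-1}\in t^{\mathbb Z}$ whose divisor has degree zero on each coset of $t^{2\mathbb Z}$.

For $mn\ne0$, the last condition uses both that $t$ is a root of unity and that the integral form contains all the $P_j^\pm(z)$. It need not hold for modules over the specialization of the smaller algebra $\mathbf U'$, or for $\mathbf U_t$-modules at generic $t$ [Z]. In those two settings Theorem 5 does not extend, and we describe only the modules that factor through the convolution algebras.
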